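\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Db}{\overline{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hurwitz divisors on the moduli of Prym curves:\\ all partitions and all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every genus $g\geq 3$ and every partition $\mu=(2m_1,\ldots,2m_{g-1})$ of $0$, we determine the complete class of $\Db(\mu)$ in $\mathrm{Pic}_{\mathbb Q}(\Rb_g)$. Here $D(\mu)$ is the reduced divisor of Prym curves $[C,\eta]$ such that $\eta\cong\OO_C(\sum m_ix_i)$ for some points $x_i$ of $C$. The formula is proved for torsion bundles of any order $\ell\geq2$. Its main ingredient is an exact computation of the multiplicities with which weighted difference varieties meet the torsion points along the boundary.
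\end{abstract}

\section{Introduction}

Since the work of Mumford \cite{Mum74} and Beauville \cite{Bea77}, the moduli space $\R_g$ of genus $g$ curves with a line bundle of order two has been a basic link between curves and abelian varieties. The birational geometry of its compactification $\Rb_g$ is studied through effective divisors of known class. As for $\overline{\M}_g$, see \cite{HM82} and \cite{EH87}, Hurwitz spaces are a natural source of such divisors.

Let $m_1,\ldots,m_{g-1}$ be nonzero integers with sum $0$, and put $\mu=(2m_1,\ldots,2m_{g-1})$. Bud \cite{Bud21} associates to $\mu$ the Hurwitz divisor
\[
D(\mu)=\Big\{[C,\eta]\ \Big|\ \eta\cong\OO_C(m_1x_1+\cdots+m_{g-1}x_{g-1})\text{ for some }x_1,\ldots,x_{g-1}\in C\Big\}.
\]
To our knowledge its class has been studied for one partition in each genus. For odd $g$ and $\mu=(2,\ldots,2,-2,\ldots,-2)$ it is the difference divisor of Farkas and Ludwig \cite{FL10}, see also \cite{FLC25}; their computation was extended to higher level in \cite{CEFS13}. For even $g$ and $\mu=(4,2,\ldots,2,-2,\ldots,-2)$, the main theorem of \cite{Bud21} gives seven coefficients: those of $\lambda$ and of the boundary divisors over $\Delta_0$ and $\Delta_1$. The same seven coefficients of a related divisor, involving a third special fibre, are found in \cite{Bud22}.

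We compute all the coefficients of $\Db(\mu)$, for all $\mu$ and in every level. Fix $g\geq3$ and $\ell\geq2$, let $\mu=(\ell m_1,\ldots,\ell m_{g-1})$, and define $D(\mu)$ by the same condition in the stack $\R_{g,\ell}$ of curves with a line bundle of order $\ell$. We give it the reduced structure and take its closure in the compactification $\Rb_{g,\ell}$ of \cite{CEFS13}.

The boundary of $\Rb_{g,\ell}$ consists of the following, possibly reducible, divisors. On $\Delta_j$, for $1\leq j\leq g-1$, the bundle $\eta$ is nontrivial only on a component of genus $j$; on $\Delta_{j:g-j}$ it is nontrivial on both components. On $\Delta_0'$ and $\Delta_0''$ it is a line bundle on an irreducible curve $C/_{p\sim q}$, with nontrivial, respectively trivial, pullback to $C$. On $\Delta_0^{(k)}$, for $1\leq k\leq \ell/2$, it comes from an $\ell$-th root of $\OO_C(-kp-(\ell-k)q)$. The classes are normalized so that the divisor $\delta_0$ of $\overline{\M}_g$ pulls back to $\delta_0'+\delta_0''+\ell\sum_k\delta_0^{(k)}$. For $\ell=2$ we have $\delta_0^{(1)}=\delta_0^{\mathrm{ram}}$.

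The answer depends on which partial sums of the $m_i$ vanish. For $S\subseteq I=\{1,\ldots,g-1\}$ write $m_S=\sum_{i\in S}m_i$, and call $S$ \emph{balanced} if $S\neq\emptyset$ and $m_S=0$. For a balanced set $B$ let
\begin{equation}\label{kappa}
\kappa(B)=\sum_{\{B_1,\ldots,B_r\}}(1-|B|)^{r-1}\prod_{j=1}^r(|B_j|-1)!,
\end{equation}
the sum being over all partitions of $B$ into balanced sets. In the ring $\mathbb Q[\eps_i: i\in I]/(\eps_i^2: i\in I)$ put $\eps_S=\prod_{i\in S}\eps_i$, and let $[G]_S$ be the coefficient of $\eps_S$ in $G$. With $B$ running over the balanced sets, define
\[
Q=\sum_i m_i^2\eps_i,\qquad \Phi_0=1-\sum_i\eps_i+\sum_B\kappa(B)\eps_B,
\]
\[
\Phi_1=1-\sum_B(|B|-1)\kappa(B)\eps_B,\qquad \Phi_2=1+\sum_B(|B|-1)^2\kappa(B)\eps_B .
\]
Finally set $H=\Phi_1/\Phi_0$, $H_+=\sum_{m_U>0}m_U[H]_U\,\eps_U$ and
\[
v_0=\big[\Phi_2^{g-1}HH_+\big]_I,\qquad v_h=\big[Q^{g-h}\Phi_2^h\,\Phi_1/\Phi_0^2\big]_I\quad(1\leq h\leq g-1).
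\]

\begin{theorem}\label{main}
Let $P=\prod m_i^2$ and $\Sigma=\sum m_i^2$. Let $n_\mu$ be the number of permutations of $I$ that send $\mu$ to $\mu$ if $\ell\geq 3$, and to $\pm\mu$ if $\ell=2$. Then $D(\mu)$ has pure codimension one, and in $\mathrm{Pic}_{\mathbb Q}(\Rb_{g,\ell})$
\[
n_\mu[\Db(\mu)]=a\lambda-b_0'\delta_0'-b_0''\delta_0''-\sum_{k=1}^{\lfloor \ell/2\rfloor}b_0^{(k)}\delta_0^{(k)}-\sum_{j=1}^{g-1}b_j\delta_j-\sum_{j=1}^{\lfloor g/2\rfloor}b_{j:g-j}\delta_{j:g-j},
\]
where
\begin{align*}
a&=\frac{3g-1}{2}(g-3)!\,P\Sigma, & b_0'&=\frac{P}{12}\big((2g-1)(g-3)!\,\Sigma+(g-1)!\big),\\
b_0''&=b_0'+v_0, & b_0^{(k)}&=\ell b_0'-\frac{k(\ell-k)}{2\ell}(g-1)!\,P,\\
b_{j:g-j}&=\frac{j(g-j)}{2}(g-3)!\,P\Sigma, & b_j&=b_{j:g-j}+v_{g-j}.
\end{align*}
\end{theorem}

If $I$ is the only balanced set, the correction terms reduce to
\[
v_0=\sum_{m_U>0}m_U\,|U|!\,(g-1-|U|)!,\qquad v_h=h!\,(g-h)!\sum_{|S|=g-h}\ \prod_{i\in S}m_i^2 .
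\]
For the partition of \cite{Bud21} we recover the seven known coefficients and obtain all the others.

\begin{corollary}\label{even}
Let $\ell=2$, $g=2i\geq4$ and $\mu=(4,2,\ldots,2,-2,\ldots,-2)$. For $1\leq h\leq g-1$, the coefficient of $-\delta_{h:g-h}$ in $[\Db(\mu)]$ is $\frac{2i+2}{2i-1}\binom{2i-1}{i}h(g-h)$. The coefficient of $-\delta_{g-h}$ exceeds it by
\[
h(4g-3h-1)\binom{2i-2}{i}+3h\sum_{k=1}^{\lfloor h/2\rfloor-1}\frac{h-1-2k}{k+1}\binom{2k}{k}\binom{2i-2-2k}{i-1-k}.
\]
\end{corollary}

The complete class of the Farkas--Ludwig divisor is given in Corollary \ref{odd}.

For the proof we pull back a divisor from the universal Jacobian, in the spirit of \cite{Hai13}. This divisor is the locus of bundles $\OO_C(\sum m_ix_i)$, and its class is found with test curves in Section \ref{sectest}. Its pullback to $\Rb_{g,\ell}$ contains $\Delta_0''$ and the $\Delta_{g-h}$. In Section \ref{secint} we show that their multiplicities are $v_0$ and $v_h$, by moving $\eta$ slightly in a general direction and counting the solutions that emerge from the boundary. The counts needed for this are established in Section \ref{secenum}.

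\section{Hurwitz spaces and enumerative geometry}\label{secenum}

We work over $\CC$. A solution of a system of equations is \emph{simple} if it is a reduced isolated point of the solution scheme. We often use that a simple solution of $n$ holomorphic equations in $n$ unknowns deforms uniquely, and stays simple, under a uniformly small perturbation. We also use Poincar\'e's formula in the following form, see \cite[Chapter VIII]{ACGH85}. If $C$ has genus $h\geq r$, the pullback of $\theta^r/r!$ by the map $C^r\to\mathrm{Pic}(C)$, $y\mapsto\sum a_jy_j$, has degree
\begin{equation}\label{poincare}
\frac{h!}{(h-r)!}\prod_{j=1}^r a_j^2 .
\end{equation}
For $r=h$ this is the degree of the map.

Let $\eta$ be a nontrivial $\ell$-torsion bundle on a curve of genus $h$, and $f$ a nonzero meromorphic section of $\eta$. Then $F=f^\ell$ is a nonconstant function. The scheme of pointed curves with $\eta\cong\OO(\sum m_ix_i)$, for $N$ distinct points $x_i$, is therefore locally a Hurwitz space of maps $F$, taken up to scalars, with prescribed profiles over $0$ and $\infty$. Deformations of a cover are products of local deformations at its ramification points. Hence this scheme is smooth of dimension $2h-3+N$, and the general member of each component is simply branched over $\CC^*$. If we mark a further point at which $dF/F$ vanishes to order $k\geq 0$, we get a smooth scheme of dimension $2h-2+N-k$.

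\begin{lemma}\label{general}
Let $[C,p_1,\ldots,p_n]\in\M_{h,n}$ be very general, with $h\geq1$ and $n\in\{1,2\}$, and let $F$ be a nonconstant meromorphic function on $C$.
\begin{enumerate}
\item[(i)] If $F$ has $N$ distinct zeros and poles away from the $p_j$, then $N\geq h+\sum_j\max(0,\mathrm{ord}_{p_j}dF/F)$. The inequality is strict if $n=2$ and $F(p_1)=F(p_2)\in\CC^*$.
\item[(ii)] If $F$ has $r$ distinct poles away from the $p_j$, then $\deg F\geq h+1-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to countably many choices, the pointed curve is determined by the branch values of $F$ and the values $F(p_j)$. Counting the zeros of $dF/F$, we see that at most $2h-2+N+n-\sum_j\max(0,\mathrm{ord}_{p_j}dF/F)$ of these values lie in $\CC^*$. The bound drops by one if $F(p_1)=F(p_2)\in\CC^*$. After scaling, at least $3h-3+n$ parameters must remain, which gives (i). Counting the zeros of $dF$, at most $2h-2+\deg F+r+n$ of the values lie in $\CC$. Dividing by the affine group gives (ii).
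\end{proof}

Let $\mathcal C\to\M_g$ be the universal curve and $\mathcal J\to\M_g$ the universal Jacobian. The map $\mathcal C^{g-1}\to\mathcal J$, $x\mapsto\OO(\sum m_ix_i)$, is generically finite onto its image by \eqref{poincare}. The pushforward of the fundamental cycle is thus an effective divisor $V$. We write $\eta\colon\R_{g,\ell}\to\mathcal J$ for the tautological map. The uniqueness argument in the next proof adapts a classical one for pencils, see \cite{AC81}.

\begin{proposition}\label{reduced}
The locus $D(\mu)$ is a divisor, and $\eta^*V=n_\mu D(\mu)$.
\end{proposition}

\begin{proof}
Every component of $Z=\R_{g,\ell}\times_{\mathcal J}\mathcal C^{g-1}$ has dimension at least $3g-4$. Since $\eta$ is nontrivial, the divisor $\sum m_ix_i$ is never zero on $Z$. So the part of $Z$ where the $x_i$ take $N$ distinct values has dimension at most $2g-3+N$. Therefore $Z$ is generically smooth of pure dimension $3g-4$. It follows that $\eta^*V$ is a divisor with support $D(\mu)$, equal to the pushforward of $[Z]$. We must show that a general point of a component of $D(\mu)$ has exactly $n_\mu$ preimages in $Z$.

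Over a small general ball in this component take two families $x,x'$ of preimages, with functions $F,F'$. Each family is open in $Z$. We may assume that any two of the sections $x_i,x'_j$ are equal or disjoint. Allowing $F$ and $F'$ to be rescaled, we get a family with a base of dimension $3g-2$. Contract $d\log F\wedge d\log F'$ with local lifts of a tangent vector of the base. The result is a well-defined differential on the fibre $C$ with at most simple poles at the $x_i,x'_j$. Such differentials form a space of dimension at most $3g-3$, so this contraction kills a nonzero vector field on an open subset of the base. Along an integral curve, the image of $(F,F')\colon C\to\PP^1\times\PP^1$ is constant, while $(C,F,F')$ is not. Hence $C$ has degree at least $2$ over the normalization $C_0$ of this image.

As $F$ is simply branched over $\CC^*$, the induced map $C_0\to\PP^1$ is unbranched over $\CC^*$, and likewise for $F'$. Thus $C_0\cong\PP^1$, and $F,F'$ are powers of functions $\varphi,\varphi'$ that differ by a M\"obius transformation. No coefficient of $\mathrm{div}\,\varphi$ or $\mathrm{div}\,\varphi'$ is $\pm1$, since otherwise $\eta$ would be trivial. If $\deg\varphi\geq3$, every fibre of $\varphi$ over $\CC^*$ has a reduced point, so it is neither the zero divisor nor the polar divisor of $\varphi'$. If $\deg\varphi=2$, each of $\mathrm{div}\,\varphi$ and $\mathrm{div}\,\varphi'$ is twice a difference of Weierstrass points. This difference represents $\eta$, which determines the two points. In both cases $\varphi'$ is a multiple of $\varphi^{\pm1}$. So $\sum m_ix_i'$ and $\sum m_ix_i$ are proportional, and therefore equal up to sign. The negative sign requires $\ell=2$. Conversely, each of the $n_\mu$ permutations gives a preimage.
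\end{proof}

\subsection{Principal parts on a general curve}

The following is a variant of the counts of pencils in \cite{HM82} and \cite{Bud21}. The point $q$ is omitted when $\gamma=0$.

\begin{lemma}\label{principal}
Let $[C,p,q]$ be very general of genus $h\geq 1$. Let $\alpha_1,\ldots,\alpha_r,\beta\geq1$ and $\gamma\geq0$ be integers with sum $h-r$. For $y\in C^r$ put $D_y=\beta p+\gamma q+\sum\alpha_jy_j$.
\begin{enumerate}
\item[(i)] The map $H^0(\OO(D_y)/\OO)\to H^1(C,\OO)$, $\rho\mapsto[\rho]$, is injective for every $y$.
\item[(ii)] For general $e\in H^1(C,\OO)$, the equation $[\rho]=e$ has $\frac{h!}{(h-r)!}\prod\alpha_j^2$ solutions $(y,\rho)$. They are simple, the points $p,q,y_j$ are distinct, and $\rho$ has polar divisor exactly $D_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{general}(ii). The cokernels therefore form a globally generated bundle of rank $r$ on $C^r$, and we are counting the zeros of a general section. By \cite[Chapter VII, \S2]{ACGH85}, its total Chern class is the pullback from the symmetric product $C_{h-r}$ of
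\[
(1+x)^{r-1}e^{\theta/(1+x)}=\sum_j(1+x)^{r-1-j}\theta^j/j!,
\]
where $x$ is the class of the divisors containing a given point. The term of degree $r$ is $\theta^r/r!$, so \eqref{poincare} gives the number. The remaining assertions hold because the pairs $(y,\rho)$ form a smooth irreducible variety of dimension $h$ and $e$ is general.
\end{proof}

\subsection{Rescaling limits}\label{secrescale}

We need an elementary local form of the theory of twisted differentials \cite{BCGGM18}. From now on we omit the index of a sequence and pass to subsequences without comment. We write $A\asymp A'$ if $A/A'$ has a limit in $\CC^*$. Consider a sequence of differentials
\[
\Omega=\sum_{i\in U}m_i\frac{dz}{z-z_i}+\omega,\qquad z_i\neq0,
\]
in one of two situations. In the first, $\omega=0$ and $\Omega\neq 0$ is a differential on $\PP^1$. In the second, $z_i\to0$, the $\omega$ are holomorphic and convergent on a fixed disc, and $\lim\Omega\neq0$. In that case we only consider the zeros and poles that tend to $0$. By Weierstrass preparation, $\Omega$ is then a rational differential with these zeros and poles, times a function converging to a unit.

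Group the zeros and poles with $z\neq0,\infty$ into \emph{layers}, the classes of the relation $\asymp$. The \emph{exponent} of $\Omega$ on a circle centred at $0$ is the winding number of $z\Omega/dz$. Fix a layer of size $\sigma$, with exponents $\nu^-$ just inside and $\nu^+$ just outside. Then $\nu^--\nu^+$ is the number of poles minus the number of zeros in the layer. After the substitution $z=\sigma\tilde z$, suitable scalar multiples of $\Omega$ converge to a rational differential $\tilde\Omega\neq0$, of order $\nu^--1$ at $0$ and $-\nu^+-1$ at $\infty$.

Without scalars the limit is $\sum m_i\,d\tilde z/(\tilde z-\tilde z_i)$, summed over the finite limits $\tilde z_i=\lim z_i/\sigma$. If this is nonzero, we call the layer \emph{logarithmic}; then $\nu^+\leq0\leq\nu^-$. Otherwise the scalars tend to infinity. As $\Omega$ has integer residues, $\tilde\Omega$ then has no residues, and we call the layer \emph{exact}; then $\nu^\pm\neq0$.

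\begin{lemma}\label{layer}
\begin{enumerate}
\item[(i)] A rational differential with at least two distinct poles that vanishes at no more than one point is not exact.
\item[(ii)] A layer without zeros satisfies $\nu^+\leq0\leq\nu^-$ and $\nu^+<\nu^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a primitive would be branched only over $\infty$ and one other value, so it would have a single pole. In (ii) we may assume that the layer is exact. Then $\tilde\Omega$ has a pole and no zero in $\CC^*$, so by (i) it vanishes at both $0$ and $\infty$.
\end{proof}

\subsection{Enumerative results in genus zero}

For $\xi\in\CC^U$ we put
\[
\tau_j(\xi)=\sum_{i\in U}m_i\xi_i^j,\qquad \phi_\xi(w)=\sum_{i\in U}m_i\log(1-\xi_i/w)=-\sum_{j\geq1}\frac{\tau_j(\xi)}{j}w^{-j}.
\]
We use the following theorem of Sugiyama \cite[Theorems I and II]{Sug23}; see also \cite{Koc15} and \cite{CP23} for the corresponding counts of trees and differentials. \emph{If the nonzero numbers $m_i$, $i\in B$, have sum zero, then the number of monic centred polynomials of degree $|B|$, with fixed points labelled by $B$ and of multipliers $1+1/m_i$, is the number $\kappa(B)$ in \eqref{kappa}.}

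\begin{lemma}\label{cluster}
Let $B$ be balanced, $\alpha=|B|-1$ and $\xi\in\CC^B$.
\begin{enumerate}
\item[(i)] As $\xi\to0$ we have $\phi_\xi=-\sum_{j\leq\alpha}\tau_jw^{-j}/j+o(\max_{j\leq\alpha}|\tau_j|)$, uniformly away from $w=0$.
\item[(ii)] The system $\sum\xi_i=0$, $\tau_1=\cdots=\tau_{\alpha-1}=0$, $\tau_\alpha=1$ has $\kappa(B)$ solutions, all simple.
\item[(iii)] Let $c^0\in\CC^\alpha$ with $c^0_\alpha\neq0$. For $c$ near $c^0$ and small $s\neq0$, the system $\sum\xi_i=0$, $\tau_j=sc_j$ $(1\leq j\leq\alpha)$ has exactly $\kappa(B)$ solutions in a fixed small neighbourhood of $0$. They are simple and of size $O(|s|^{1/\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d\phi_\xi=A(w)\,dw/\prod(w-\xi_i)$, where $A$ is the polynomial part of $\prod(w-\xi_i)\cdot\sum_{j\leq\alpha}\tau_jw^{-j-1}$. Thus $A=\sum_{j\leq\alpha}\tau_jw^{\alpha-j}+o(\max_{j\leq\alpha}|\tau_j|)$, which gives (i).

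The conditions on the $\tau_j$ in (ii) say that $A=1$. Equivalently, $w+\prod(w-\xi_i)$ has distinct fixed points $\xi_i$ with multipliers $1+1/m_i$. So there are $\kappa(B)$ solutions. By Vandermonde, the differential of $(\tau_1,\ldots,\tau_\alpha)$ has rank $\alpha$ at a solution. Its kernel consists of the translations, so the solutions are simple.

For (iii), take solutions with $s\to0$, $c\to c^0$ and $\xi\to0$. Put $\sigma=\max|\xi_i|$ and $w=\sigma\tilde w$. Then $(\sigma^\alpha/s)\,d\phi_\xi$ tends to $c^0_\alpha\,d\tilde w/\prod(\tilde w-\tilde\xi_i)$, which has a nonzero residue by Lemma \ref{layer}(i). The residues of $d\phi_\xi$ are bounded integers, so $\sigma^\alpha\asymp s$. Hence $\xi/(sc_\alpha)^{1/\alpha}$ converges to a solution of (ii). Conversely, in these rescaled variables our system is a small perturbation of (ii).
\end{proof}

For any $U\subseteq I$ with $|U|=k\geq1$, let $H(U)$ be the number of $\xi\in\CC^U$ with $\tau_1=\cdots=\tau_{k-1}=0$ and $\tau_k=1$. Put $H(\emptyset)=1$. The equations say that
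\[
\sum_{i\in U}\frac{m_i}{w-\xi_i}-\frac{m_U}{w}=\frac{1}{w\prod(w-\xi_i)} .
\]
So the $\xi_i$ are distinct and nonzero, the solutions are simple, and there are none if $m_U=0$. If $m_U\neq0$, a translation gives $H(U)=\kappa(U\sqcup\{*\})$, where the new index has weight $-m_U$.

\begin{lemma}\label{lagrange}
We have $\sum_UH(U)\eps_U=\Phi_1/\Phi_0=H$.
\end{lemma}

\begin{proof}
Let $E=\sum\eps_i$ and $T(x)=\sum_B(|B|-1)!\,x^{|B|}\eps_B$. Formula \eqref{kappa} gives
\[
\sum_{|B|=k}\kappa(B)\eps_B=-\frac{[x^k]\,e^{-(k-1)T}}{k-1}\quad(k\geq2),\qquad \sum_{|U|=k}H(U)\eps_U=[x^k]\,\frac{e^{-kT}}{1-Ex}.
\]
In the second identity, $1/(1-Ex)=\sum|U|!\,x^{|U|}\eps_U$ accounts for the block containing $*$. The identity also holds for balanced $U$: there we may replace $1/(1-Ex)$ by $1+xT'$, and $[x^k]\,e^{-kT}(1+xT')=0$.

Put $y=xe^{T(x)}$. By Lagrange inversion, the first identity says that $y/x=1+\sum_B\kappa(B)y^{|B|}\eps_B$. Let $\Phi_j(y)$ be obtained from $\Phi_j$ by replacing each $\eps_i$ with $y\eps_i$. Then
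\begin{equation}\label{subst}
\frac{y}{\Phi_0(y)}=\frac{x}{1-Ex},\qquad \Phi_1(y)=\Phi_0(y)-y\Phi_0'(y).
\end{equation}
Logarithmic differentiation gives $\frac{\Phi_1(y)}{\Phi_0(y)}\frac{dy}{y}=\frac{dx}{x(1-Ex)}$. Multiply by $y^{-k}$ and take residues.
\end{proof}

We now impose conditions at both $0$ and $\infty$. Let $S$ be balanced, with $|S|=\beta+\gamma$ and $\beta,\gamma\geq1$. For $(w_i)\in(\CC^*)^S$ put $\chi=\prod w_i^{m_i}$ and $\Omega=\sum m_i\,dw/(w-w_i)$.

\begin{lemma}\label{twolayers}
Suppose that along a sequence $\Omega\neq0$ has $\gamma-1$ zeros that are infinitely smaller than all the $w_i$, and $\beta-1$ zeros that are infinitely larger (zeros at $0$ and $\infty$ are allowed).
\begin{enumerate}
\item[(i)] If $\lim\chi\neq0,1,\infty$, then $\tau_\beta(w)\asymp w_i^\beta$ and $\tau_\gamma(1/w)\asymp w_i^{-\gamma}$ for all $i$.
\item[(ii)] If $\chi\to0$, the $w_i$ form two logarithmic layers. The inner one is indexed by a set $U$ with $|U|=\gamma$ and $m_U>0$.
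\end{enumerate}
\end{lemma}

\begin{proof}
For degree reasons the $w_i$ are distinct and there are no other zeros. Across the poles the exponent decreases from $\gamma$ to $-\beta$. By Lemma \ref{layer}(ii), the poles form either one layer, or two layers separated by the exponent $0$.

In the second case both layers are logarithmic. The inner one has $\gamma$ elements, and its limit has a simple pole at $\infty$, so $m_U\neq0$. Then $\chi$ is comparable to the $m_U$-th power of the ratio of the inner size to the outer size, and tends to $0$ or $\infty$.

In the first case $\chi$ has a limit in $\CC^*$. This limit is $1$ if the layer is exact, since the divisor $\sum m_i\tilde w_i$ is then zero. If the layer is logarithmic, its limit has orders exactly $\gamma-1$ at $0$ and $\beta-1$ at $\infty$, which gives (i).
\end{proof}

\begin{proposition}\label{twosided}
Let $\zeta\in\CC\setminus\{0,1\}$. Consider the following system for $(w,t)\in(\CC^*)^S\times\CC^*$, where $z_i=t/w_i$:
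\[
\tau_j(w)=0\ \ (j<\beta),\quad\tau_\beta(w)=1,\qquad \tau_j(z)=0\ \ (j<\gamma),\quad\tau_\gamma(z)=1,\qquad\chi=\zeta .
\]
Its solutions are simple, and their number is
\[
M_{\beta,\gamma}(S)=\sum_{U\subset S,\ |U|=\gamma,\ m_U>0}m_UH(U)H(S\setminus U).
\]
\end{proposition}

\begin{proof}
At a solution the $w_i$ are distinct, as above. In logarithmic coordinates, the only nonzero derivative with respect to $t$ is that of $\tau_\gamma(z)$. The complementary minor of the Jacobian matrix is, up to nonzero factors, the Vandermonde determinant of $(m_iw_i^j)_{1-\gamma\leq j\leq\beta}$. So $\chi$ is \'etale on the curve defined by the other equations. It is proper over $\CC\setminus\{0,1\}$ by Lemma \ref{twolayers}(i), and we compute its degree near $0$.

If $\chi\to0$, Lemma \ref{twolayers}(ii) shows that $(z_i)_{i\in U}$ and $(w_i)_{i\notin U}$ converge to solutions counted by $H(U)$ and $H(S\setminus U)$, and that $t\to0$. Conversely, each such pair of simple solutions extends to a unique branch parametrized by $t$. On it $\chi$ is $t^{m_U}$ times a unit, so the branch contributes $m_U$.
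\end{proof}

\subsection{A Hurwitz space over pointed curves}\label{secpointed}

Let $[C',q]\in\M_{g',1}$ be very general, with $g'\geq 1$. Let $z$ be a coordinate at $q$, and $\eta'$ a nontrivial $\ell$-torsion bundle with its flat structure. Fix a subspace $\Lambda\subset H^1(C',\CC)$ mapping isomorphically to $H^1(C',\OO)$. Each $u\in\Lambda$ defines a flat bundle $\exp(u)$.

Let $S$ be balanced, and let $x\in(C'\setminus q)^S$ be such that $\OO(\sum m_ix_i)$ is close to $\eta'$. Write this bundle as $\eta'\otimes\exp(u)$ with $u=u(x)$ small, and let $f_x$ be its section with divisor $\sum m_ix_i$. In a flat trivialization near $q$ we normalize
\[
\log f_x=c_1z+c_2z^2+\cdots,\qquad\Omega_x=d\log f_x .
\]

Put $k=|S|-g'$. Suppose that a sequence $x$ converges in $C'^S$ with $u\to0$, and let $U=\{i\mid x_i\to q\}$. Then $\Omega_x$ converges to the logarithmic derivative of a meromorphic section of $\eta'$. This limit is nonzero, so Section \ref{secrescale} applies at $q$. Let $k'\geq-1$ be its order at $q$. The outermost exponent is $k'+1$. By Lemma \ref{general}(i) and the argument principle,
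\begin{equation}\label{bound}
|U|\leq k-\max(k',0),\qquad\#\{\text{zeros of }\Omega_x\text{ tending to }q\}\leq k'+|U| .
\end{equation}
The second bound is an equality exactly when the $x_i$, $i\in U$, are distinct.

\begin{proposition}\label{pointed}
For $k\geq0$, the solutions of $u=c_1=\cdots=c_k=0$ are simple and satisfy $c_{k+1}\neq0$. Their number is $N(S)=[Q^{g'}/\Phi_0]_S$.
\end{proposition}

\begin{proof}
By Lemma \ref{general}(i), at a solution the $x_i$ are distinct and $c_{k+1}\neq0$. The solutions thus lie in a general fibre of the map to $\M_{g',1}$ from a smooth Hurwitz space of dimension $3g'-2$. So they are simple and finite in number. For $k=0$ the number is given by \eqref{poincare}. In the same way, if $|U|=k$ and $m_U\neq0$, the equation
\begin{equation}\label{rest}
\OO\Big(\sum_{i\in S\setminus U}m_i(x_i-q)\Big)\cong\eta'
\end{equation}
has $[Q^{g'}]_{S\setminus U}$ solutions, all simple and with $x_i\neq q$.

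Let $k\geq1$, and let $\Gamma\subset(C'\setminus q)^S$ be defined by $u=c_1=\cdots=c_{k-1}=0$. We describe the sequences in $\Gamma$ with $U\neq\emptyset$, and count the points at which $c_k$ takes a given large value. We may assume $c_k\neq0$ along the sequence, so the innermost exponent is $k$. By \eqref{bound}, at most $1+\min(k',0)$ zeros other than $q$ tend to $q$.

\textbf{Case I:} $k'=-1$. Then $|U|=k$ and there is no such zero. By Lemma \ref{layer}(ii) there is a single layer, and it is logarithmic. Since $c_j=-\frac1j\sum_{i\in U}m_iz_i^{-j}+O(1)$, we get $c_k\to\infty$. If $\sigma^{-k}=-kc_k$, then $(\sigma/z_i)_{i\in U}$ tends to a solution counted by $H(U)$, and the other points tend to a solution of \eqref{rest}. Conversely, in these variables the fibre of $c_k$ over a large value is a small perturbation of the product of these two systems. This case contributes $[Q^{g'}H]_S$.

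\textbf{Case II:} $k'\geq0$. Now $U$ is balanced. Put $\alpha=|U|-1$ and $\beta=k'+1$. We have $0<\beta<k$ by \eqref{bound}, so there is at least one layer. The outermost layer is exact, and contains a zero by Lemma \ref{layer}(ii). This is the only zero available, so both bounds in \eqref{bound} are equalities and $k=\alpha+\beta$. The inner exponent of this layer is nonzero and at least $\beta-1$, hence positive. By Lemma \ref{layer}(ii) there is no other layer. The points $x'=(x_i)_{i\notin U}$ tend to one of the solutions counted by $N(S\setminus U)$. Let $A\neq0$ be the value of $c_\beta$ there.

Write $\tilde\Omega=d\phi$ with $\phi(0)=0$. Then $\phi$ vanishes to order $k$ at $0$. If the $\tilde z_i$ take $r$ distinct values, then $\deg\phi\leq\beta+|U|-r=k+1-r$. Hence $r=1$. Taking for $\sigma$ the mean of the $z_i$, $i\in U$, we obtain
\begin{equation}\label{bubble}
\sigma^{-\beta}\Omega_x\longrightarrow d\big(A\tilde z^k/(\tilde z-1)^\alpha\big),\qquad c_k=\sigma^{-\alpha}\big((-1)^\alpha A+o(1)\big)\longrightarrow\infty .
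\end{equation}

To count such points, put $\xi_i=z_i/\sigma-1$. Use as unknowns $u(x')$ and
\[
\tilde c_j=\sigma^{j-\beta}c_j(x')\quad(1\leq j<\beta),\qquad\tilde\tau_j=\sigma^{-\beta}\tau_j(\xi)\quad(1\leq j\leq\alpha).
\]
For bounded $\tilde\tau$, the function $\phi_\xi(z/\sigma-1)$ is $O(\sigma^{\beta+1})$ on a fixed circle around $q$. Its exponential is a transition function for $\OO(\sum_Um_ix_i)$. Hence $u(x)-u(x')$ is $O(\sigma^{\beta+1})$, and so is the holomorphic function $\log f_x-\log f_{x'}-\phi_\xi(z/\sigma-1)$ near $q$, up to a constant. With Lemma \ref{cluster}(i) this gives
\[
\sigma^{-\beta}\log f_x=\mathrm{const}+c_\beta(x')\tilde z^\beta+\sum_{j<\beta}\tilde c_j\tilde z^j-\sum_{j\leq\alpha}\frac{\tilde\tau_j}{j}(\tilde z-1)^{-j}+o(1).
\]
As $\sigma\to0$, the equations of $\Gamma$ therefore become $u(x')=0$ together with $k-1$ affine linear equations in $(\tilde c,\tilde\tau)$. They have a unique solution, given by the function in \eqref{bubble}, and it has $\tilde\tau_\alpha\neq0$. Along our sequence the unknowns converge to this solution: for $\tilde\tau$ integrate \eqref{bubble} against $(\tilde z-1)^j$ around $1$, and for $\tilde c$ use the last formula.

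For small $\sigma\neq0$, values of the unknowns near this solution determine $x'$ uniquely, and determine $\kappa(U)$ choices of $\xi$ by Lemma \ref{cluster}(iii). This part of $\Gamma$ is thus a covering of degree $\kappa(U)$ of a punctured $\sigma$-disc. By \eqref{bubble}, $c_k$ takes each large value $\alpha\kappa(U)$ times on it.

In both cases $c_k\to\infty$, so $c_k\colon\Gamma\to\CC$ is proper. Since $\Gamma$ is affine and locally cut out by $|S|-1$ equations, this map is finite and flat. Comparing the fibre over $0$ with a distant fibre gives
\[
N(S)=[Q^{g'}H]_S+\sum_{B\subset S,\ |B|\leq k}(|B|-1)\kappa(B)N(S\setminus B),
\]
with $B$ balanced. The coefficients of $Q^{g'}/\Phi_0=Q^{g'}H+(1-\Phi_1)Q^{g'}/\Phi_0$ satisfy the same recursion.
\end{proof}

\section{Test curves}\label{sectest}

Let $\mathcal U\subset\overline{\M}_g$ be the open substack of curves with at most one nonseparating node. Its complement has codimension two. Let $\Jb\to\mathcal U$ parametrize torsion-free rank one sheaves that are invertible at the separating nodes and have degree zero on each component. It is a smooth stack, proper and flat over $\mathcal U$ with integral fibres, see \cite{Est01} and \cite{KP17}. For a family $L$ of such sheaves on $\pi\colon\mathcal X\to T$, the class
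\[
\theta=\lambda-\tfrac12c_1(R\pi_*L)-\tfrac12c_1(R\pi_*(L\otimes\omega_\pi))
\]
is unchanged by twisting $L$ with a line bundle from $T$, and so defines a class on $\Jb$. For invertible $L$ it equals $-\frac12\pi_*(c_1(L)^2)$. On each Jacobian it is the theta class.

The group $\mathrm{Pic}_{\mathbb Q}(\mathcal J)$ is generated by $\lambda$ and $\theta$, see \cite[Theorem B]{MV14}. In view of \eqref{poincare}, the closure of $V$ therefore has class
\[
[\Vb]=(g-1)!\,P\,\theta+\bar a\lambda-\sum_{j=0}^{\lfloor g/2\rfloor}\bar b_j\delta_j ,
\]
where in this section the $\delta_j$ are the boundary classes of $\overline{\M}_g$. We put $\bar b_{g-j}=\bar b_j$.

\begin{proposition}\label{classV}
In the notation of Theorem \ref{main}, we have $\bar a=a$, $\bar b_0=b_0'$, and $\bar b_j=b_{j:g-j}$ for $j\geq1$.
\end{proposition}

We prove this with lifts to $\Jb$ of three standard families, see \cite{HM82} and \cite{EH87}. Two descriptions of $\Vb$ will be used.

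First, over curves of compact type, $\Vb$ is the pushforward of $\M^{\mathrm{ct}}_{g,g-1}$ under the extended Abel--Jacobi map. This description commutes with base change, since $\M^{\mathrm{ct}}_{g,g-1}$ is proper and flat over $\M_g^{\mathrm{ct}}$. Over $C\cup_{p\sim q}C'$ the fibre is reduced. Its components are birational to $C^S\times C'^{I\setminus S}$, and are mapped by $\big(\sum_Sm_i(x_i-p),\sum_{I\setminus S}m_i(x_i-q)\big)$.

Second, any point $(X_0,L_0)$ of $\Vb$ is the central fibre of a family $(\mathcal X,L)$ over a disc, with sections $x_i$ and smooth general fibre, such that $L$ has a meromorphic section $f$ with horizontal divisor $\sum m_ix_i$. Let $Y$ be a component of the normalization of $X_0$. After multiplication by a power of the parameter, $f$ restricts to a nonzero meromorphic section $f_Y$ of the pullback of $L_0$ modulo torsion. Away from the nodes,
\begin{equation}\label{limitdiv}
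\mathrm{div}f_Y=\sum_{x_i(0)\in Y}m_ix_i(0).
\end{equation}

\subsection{Test curves $C_j$}

Let $2\leq j\leq g-1$. Attach a fixed curve of genus $g-j$ to a moving point $p$ of a curve of genus $j$, and fix general line bundles of degree zero on the two components. Then $\delta_{\min(j,g-j)}$ has degree $2-2j$, and the other generators have degree $0$. For dimension reasons, only the sets $S$ with $|S|=j-1$ contribute to the intersection with $\Vb$. By \eqref{poincare}, with $p$ as an additional point of weight $-m_S$, we get
\[
(2j-2)\bar b_j=j!\,(g-j)!\,P\sum_{|S|=j-1}m_S^2=j!\,(g-j)!\binom{g-3}{j-2}P\Sigma .
\]
The last equality uses $\sum m_i=0$. Thus $\bar b_j=b_{j:g-j}$. The case $j=g-1$ also gives $\bar b_1$.

\subsection{Tails of genus two}

Attach a fixed curve of genus $g-2$, carrying a general line bundle of degree zero, to a varying $[C,p]\in\M_{2,1}^{\mathrm{ct}}$. On the Jacobian of the varying part, $\Vb$ cuts out
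\[
\sum_i(g-2)!\,\frac{P}{m_i^2}\,[m_i]_*\Theta,\qquad \Theta=\{L\mid h^0(L(p))>0\}.
\]
The zero section pulls $\Theta$ back to $-c_1(R\pi_*\OO(p))=\psi-\lambda$. A line bundle that is trivial along the zero section is torsion on the kernel of $[m]$, by the theorem of the cube. So the zero section pulls $[m]_*\Theta$ back to $m^4(\psi-\lambda)$. The boundary divisor of $\M_{2,1}^{\mathrm{ct}}$ has class $5\lambda$, and we obtain
\[
(\bar a-5\bar b_1)\lambda+\bar b_2\psi=(g-2)!\,P\Sigma\,(\psi-\lambda).
\]
As $\lambda$ and $\psi$ are independent on $\M_{2,1}^{\mathrm{ct}}$, this gives $\bar a=5\bar b_1-(g-2)!\,P\Sigma=a$.

\subsection{Test curve $A$}

Take a general pencil of plane cubics, with disjoint sections $s_0,s_1$ coming from two base points. Attach along $s_0$ a fixed curve $C$ of genus $g-1$. Use the bundle $\OO(s_1-s_0)$ on the cubics and a general bundle of degree zero on $C$. The degrees of $\theta,\lambda,\delta_0,\delta_1$ are $1,1,12,-1$, and the other degrees vanish.

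This curve does not meet $\Vb$. Indeed, at a common point \eqref{limitdiv} would force all $g-1$ points $x_i(0)$ to lie on $C$ away from the node, and the bundle on the cubic would be trivial. Hence $12\bar b_0=(g-1)!\,P+\bar a+\bar b_1$. This gives $\bar b_0=b_0'$ and completes the proof of Proposition \ref{classV}. \hfill$\square$

\section{Intersection numbers}\label{secint}

Pushing the universal root forward to the stable curve extends $\eta$ to a map from the part of $\Rb_{g,\ell}$ over $\mathcal U$ to $\Jb$, see \cite[Section 1]{CEFS13}. It remains to find the boundary components of $\eta^*\Vb$ and their multiplicities.

\subsection{Limits at the boundary}

\begin{lemma}\label{limits}
Let $[X_0,\eta_0]$ be a very general point of a boundary component, and suppose that $\eta_0\in\Vb$. Then the point lies on $\Delta_0''$ or on some $\Delta_{g-h}$. Let $C$ be the component of the normalization on which $\eta_0$ is trivial. Then $f_C$ is constant for every family as in \eqref{limitdiv}.
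\end{lemma}

\begin{proof}
Suppose that $X_0$ is reducible. If $f_Y^\ell$ is nonconstant, then $Y$ carries at least $g(Y)$ of the points $x_i(0)$ away from the node, by Lemma \ref{general}(i). There are only $g-1$ points, so $f_Y^\ell$ is constant on some component $Y$. There $f_Y$ trivializes $\eta_0$.

Now let $X_0=C/_{p\sim q}$. If the function $f_C^\ell$ is nonconstant, Lemma \ref{general}(i) shows that no $x_i(0)$ is the node. Then $\eta_0\cong\OO_{X_0}(\sum m_ix_i(0))$, because $\Jb$ is separated. Hence $f_C^\ell(p)=f_C^\ell(q)\in\CC^*$, contradicting the strict inequality of the same lemma. So $f_C^\ell$ is constant. This excludes $\Delta_0^{(k)}$, where its order at $p$ is $\pm k$ modulo $\ell$, and it excludes $\Delta_0'$.
\end{proof}

\subsection{Intersection with a transverse disc}

\begin{proposition}\label{orders}
The divisor $\eta^*\Vb$ contains every component of $\Delta_{g-h}$ with multiplicity $v_h$, and every component of $\Delta_0''$ with multiplicity $v_0$.
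\end{proposition}

\begin{proof}
Take a very general point $[X_0,\eta_0]$ of the component. We treat two cases in parallel.

In \textbf{Case I}, $X_0=C\cup_{p\sim q}C'$, where $C$ has genus $h$ and $C'$ has genus $g'=g-h$. The bundle $\eta_0$ is trivial on $C$ and restricts to a nontrivial bundle $\eta'$ on $C'$.

In \textbf{Case II}, $X_0=C/_{p\sim q}$, where $C$ has genus $h=g-1$, and $\eta_0$ is trivial on $C$.

Choose coordinates $w$ at $p$ and $z$ at $q$, defined on discs of radius greater than $1$, and let $X_t$ be the plumbing family $zw=t$. It carries a deformation $\eta_t$ of $\eta_0$. The stack $\Rb_{g,\ell}$ is \'etale over $\overline{\M}_g$ at our point. So the multiplicity $v$ we seek is the intersection number at $t=0$ of $\Vb$ with the disc $t\mapsto\eta_t$.

In Case II, let $L_c$ be the flat bundle obtained from the trivial one by regluing along $|z|=1$, so that a section on the side of the node is $c$ times the section on the other side. Then $\eta_t=L_\zeta$ for a root of unity $\zeta\neq1$.

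\medskip
\emph{Step 1: Perturbation.} Choose a holomorphic family $e\in H^1(X_t,\OO)$ with general value at $t=0$. The divisor $\Vb$ does not contain the Jacobian of $X_0$. Hence, for small $s\neq0$, the disc $t\mapsto\eta_t\otimes\exp(se)$ meets $\Vb$ in $v$ points near $t=0$, counted with multiplicity, and none of them has $t=0$. By the projection formula, $v$ is the number of solutions $(t,x)$, with $t\neq0$ small, of
\begin{equation}\label{perturbed}
\OO_{X_t}\Big(\sum m_ix_i\Big)\cong\eta_t\otimes\exp(se),
\end{equation}
provided that all these solutions are simple.

Consider a sequence of solutions with $s,t\to0$ and $x$ convergent. The closure of the set of solutions is analytic, because the Abel--Jacobi map is rational. So the limit is also reached along a holomorphic arc of solutions, and Lemma \ref{limits} applies. The points that tend to $C$ away from the node therefore form balanced sets $B_1,\ldots,B_r$, with distinct limits $y_1,\ldots,y_r$. Let $S$ be the set of the remaining indices, so $m_S=0$.

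In Case I, we regard $x_S=(x_i)_{i\in S}$ as points of $C'$, with $t/z_i\to0$ for those tending to $q$. By \eqref{limitdiv}, their limit divisor represents $\eta'$. Thus Section \ref{secpointed} applies, with $u=u(x_S)\to0$.

In Case II, we have $z_i,w_i\to0$ for $i\in S$. We claim that
\begin{equation}\label{chi}
\chi=\prod_{i\in S}w_i^{m_i}\longrightarrow\zeta .
\end{equation}
As $\chi$ is meromorphic, it is again enough to check this along arcs. Normalize $f$ so that $f_C=1$, and consider
\[
f_0=\prod_{i\in S}(1-w_i/w)^{m_i}=\chi\prod_{i\in S}(1-z_i/z)^{m_i}.
\]
Near the node, the divisor of $f/f_0$ is supported on the branch with coordinate $z$. The total space is normal, so $f/f_0$ or its inverse is holomorphic there. It restricts to $1$ on the other branch, so it is a unit with value $1$ at the node. On the $z$-branch it equals $\zeta/\lim\chi$. This proves \eqref{chi}, and in particular $S\neq\emptyset$. We write $L_{\chi/\zeta}=\exp(u)$, with $u\to0$ in the line $\Lambda=\ker\big(H^1(X_0,\CC)\to H^1(C,\CC)\big)$.

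\medskip
\emph{Step 2: An additive equation.} In both cases $\Lambda$ maps to $H^1(X_t,\OO)$ for all $t$. At $t=0$ it maps isomorphically onto the kernel of $H^1(X_0,\OO)\to H^1(C,\OO)$.

We define functions $\phi_y$ near fixed circles around the points $y=y_1,\ldots,y_r,p$, and also $y=q$ in Case II. At $y_j$ we take the function $\phi_\xi$ of the points of $B_j$, in a fixed local coordinate translated so that their mean is $0$. On the circles $|w|=1$ and $|z|=1$ we take
\[
\text{I:}\quad\phi_p=\log f_{x_S}=\sum_{j\geq1}c_jt^jw^{-j},\qquad\qquad\text{II:}\quad\phi_p=\phi_{(w_i)}(w),\quad\phi_q=\phi_{(z_i)}(z).
\]
All these functions tend to $0$. Let $[\phi_y]\in H^1(X_t,\OO)$ be the corresponding \v Cech classes. They are linear in $\phi_y$ and continuous in $(\phi_y,t)$, including at $t=0$, since under Serre duality they are given by integration over the circles. By construction, $\OO(\sum m_ix_i)$ is obtained from $\eta_t\otimes\exp(u)$ by regluing with the functions $e^{\phi_y}$. The exponential map of the relative Jacobian is injective near the zero section, so \eqref{perturbed} is equivalent to
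\begin{equation}\label{additive}
u+\sum_y[\phi_y]=se\quad\text{in }H^1(X_t,\OO).
\end{equation}

\medskip
\emph{Step 3: The possible limits.} Each nonzero $\phi_y$, divided by its supremum norm on the circle, converges to a polynomial in the inverse of the local coordinate, without constant term. This follows from Lemma \ref{cluster}(i), and for $\phi_p$ in Case I from Weierstrass preparation as in Section \ref{secrescale}. Let $d_y$ be the degree of this polynomial, with $d_y=0$ if $\phi_y=0$. Lemma \ref{cluster}(i) gives
\begin{equation}\label{d1}
d_{y_j}\leq\alpha_j:=|B_j|-1 .
\end{equation}

In Case I, $d_p-1$ is the number of zeros of $\Omega_{x_S}$ with $z=O(t)$. With $k=|S|-g'$, the bounds \eqref{bound} give
\begin{equation}\label{d2}
d_p\leq\beta:=k+1 ,
\end{equation}
and we put $\gamma=0$. Suppose that equality holds. Then $k'\geq0$, the points $x_i\to q$ are distinct poles, and all zeros tending to $q$ have $z=O(t)$. If there were any such poles, the outermost layer would have no zeros and positive outer exponent, contrary to Lemma \ref{layer}(ii). So in case of equality $x_S$ tends to one of the $N(S)$ solutions of Proposition \ref{pointed}.

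In Case II, $d\phi_p$ and $d\phi_q$ are both equal to the rational differential $d\log f_0$, which is nonzero by \eqref{chi}. It has $d_p-1$ zeros with $|w|$ bounded below, and $d_q-1$ zeros with $|z|$ bounded below. Hence
\begin{equation}\label{d3}
d_p+d_q\leq|S| .
\end{equation}
Choose $\beta\geq d_p$ and $\gamma\geq d_q$ with $\beta+\gamma=|S|$. If equality holds in \eqref{d3}, then Lemma \ref{twolayers}(i) applies.

In both cases $\beta+\gamma+\sum\alpha_j=h-r$, as required in Lemma \ref{principal}. Divide \eqref{additive} by the maximum of $|s|$, $|u|$ and the norms of the $\phi_y$, and pass to the limit. We get $\bar u+[\rho]=\bar se$ in $H^1(X_0,\OO)$, where $\rho\in H^0(\OO(D_y)/\OO)$ and $(\bar u,\rho,\bar s)\neq0$. If $\bar s=0$, then projection to $H^1(C,\OO)$ and Lemma \ref{principal}(i) give $\rho=0$, and then $\bar u=0$. So $\bar s\neq0$, and we may divide by $s$ instead. The limit equation is
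\begin{equation}\label{limiteq}
\bar u+[\rho]=e\quad\text{in }H^1(X_0,\OO).
\end{equation}
By Lemma \ref{principal}(ii) it has $\frac{h!}{(h-r)!}\prod\alpha_j^2$ solutions $(\bar u,y,\rho)$, all simple, and $\rho$ has polar divisor exactly $D_y$. In particular, equality holds in \eqref{d1}, and in \eqref{d2} or \eqref{d3}.

\medskip
\emph{Step 4: Counting the solutions with a given limit.} Fix $B_1,\ldots,B_r,\beta,\gamma$ and a solution of \eqref{limiteq}. We use the following $g$ unknowns: the vector $u/s$, the means of the $r$ groups of points, and the first $\alpha_j$, $\beta$, $\gamma$ coefficients of $\phi_{y_j}/s$, $\phi_p/s$, $\phi_q/s$. They vary in a small ball around the chosen solution. For small $s$ we count the configurations $(t,x)$, of the kind found in Step 3, at which the unknowns take given values.

By Lemma \ref{cluster}(iii), there are $\kappa(B_j)$ choices for the points of $B_j$.

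In Case I, $(u,c_1,\ldots,c_{\beta-1})$ are local coordinates at each of the $N(S)$ possible limits of $x_S$, and $c_\beta\neq0$ there. We are prescribing $u/s$ and $\tilde c_j=c_jt^j/s$ for $j\leq\beta$, with $\tilde c_\beta\neq0$. Put $t=s^{1/\beta}\tilde t$. Then $c_j=s^{1-j/\beta}\tilde c_j\tilde t^{-j}$ for $j<\beta$, and the remaining equation $c_\beta\tilde t^\beta=\tilde c_\beta$ has $\beta$ simple solutions. This gives $\beta N(S)$ choices for $(t,x_S)$.

In Case II, divide the $w_i$ by a $\beta$-th root of the prescribed value of $\tau_\beta(w)$, the $z_i$ by a $\gamma$-th root of the prescribed value of $\tau_\gamma(z)$, and $t$ by the product of these roots. By Lemma \ref{twolayers}(i), the new variables converge in $\CC^*$ along any sequence of solutions. The conditions on them are a small perturbation of the system in Proposition \ref{twosided}. This gives $M_{\beta,\gamma}(S)$ choices for $(t,x_S)$.

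All these choices are simple, so they form sheets that map isomorphically onto the ball. On each sheet, $t$ and the remaining terms of the $\phi_y/s$ tend to $0$ uniformly as $s\to0$. Hence \eqref{additive}, divided by $s$, converges uniformly to \eqref{limiteq}. Each sheet therefore contains exactly one solution of \eqref{perturbed}, and it is simple. By Step 3, every sequence of solutions has a subsequence lying on these sheets, so for small $s$ there are no other solutions. We conclude that
\[
v=\sum_{\{B_1,\ldots,B_r\}}\frac{h!}{(h-r)!}\prod_{j=1}^r(|B_j|-1)^2\kappa(B_j)\cdot W(S).
\]
The sum is over unordered collections of $r\geq0$ disjoint balanced sets, with complement $S$. In Case I,
\[
W(S)=(|S|-g'+1)\,[Q^{g'}/\Phi_0]_S=[Q^{g'}\Phi_1/\Phi_0^2]_S,
\]
by Proposition \ref{pointed} and the identity $(y/\Phi_0(y))'=\Phi_1(y)/\Phi_0(y)^2$. In Case II,
\[
W(S)=\sum_{\beta+\gamma=|S|}M_{\beta,\gamma}(S)=[HH_+]_S,
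\]
by Proposition \ref{twosided} and Lemma \ref{lagrange}. The factors in front of $W(S)$ are the terms of the expansion of $\Phi_2^h$. Thus $v=v_h$ in Case I and $v=v_0$ in Case II.
\end{proof}

\subsection{Conclusions (Proof of Theorem \ref{main})}

By Proposition \ref{reduced}, Lemma \ref{limits} and Proposition \ref{orders}, over $\mathcal U$ we have
\[
n_\mu[\Db(\mu)]=\eta^*[\Vb]-v_0\delta_0''-\sum_{h=1}^{g-1}v_h\delta_{g-h}.
\]
Chiodo's formula \cite{Chi08}, see also \cite[Section 1]{CEFS13}, gives
\[
c_1(R\pi_*\eta^{\pm1})=\lambda-\sum_k\frac{k(\ell-k)}{2\ell}\delta_0^{(k)}.
\]
By Serre duality it follows that $\eta^*\theta=\sum_k\frac{k(\ell-k)}{2\ell}\delta_0^{(k)}$. The class $\delta_0$ pulls back to $\delta_0'+\delta_0''+\ell\sum_k\delta_0^{(k)}$, and the forgetful map is \'etale over curves of compact type. Substituting Proposition \ref{classV} gives the stated formula over $\mathcal U$. The complement has codimension two, so the formula holds on $\Rb_{g,\ell}$. \hfill$\square$

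\subsection{The divisors of Bud and of Farkas--Ludwig}

Let $\ell=2$. By \eqref{subst} we can write
\begin{equation}\label{residue}
v_h=\Big[Q^{g-h}\operatorname*{Res}_{x=0}\Big(\frac{\Phi_2(y)}{y}\Big)^h\frac{dx}{(1-Ex)^2}\Big]_I .
\end{equation}
If $\kappa(B)\neq0$, Lemma \ref{cluster}(ii) provides a function $\prod_{j\in B}(w-\xi_j)^{m_j}$ with ramification index $|B|-1$ at $\infty$. So $|B|-1$ is at most the sum of the positive weights in $B$. For the two partitions below, this leaves only the weights $(1,-1)$, with $\kappa=1$, and $(2,-1,-1)$, with $\kappa=2$. Let $E_\pm$ be the sum of the $\eps_j$ with $m_j=\pm1$.

\begin{proof}[Proof of Corollary \ref{even}]
Here $m_1=2$, $P=4$, $\Sigma=g+2$ and $n_\mu=(i-2)!\,i!=[\eps_1E_+^{i-2}E_-^i]_I$. This gives the coefficient of $\delta_{h:g-h}$. Moreover,
\[
y/x=1+E_+E_-y^2+\eps_1E_-^2y^3,\qquad \Phi_2(y)/y=1/x+3\eps_1E_-^2y^2 .
\]
Hence $(\Phi_2(y)/y)^h=x^{-h}+3h\eps_1E_-^2y^2x^{1-h}$. The first term contributes
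\[
h\,[Q^{g-h}E^{h-1}]_I=(g-2)!\,h(4g-3h-1)
\]
to \eqref{residue}. For the second term we may work modulo $\eps_1$, where $Q=E=E_++E_-$ and $y^2=\sum_{k\geq1}\frac1{k+1}\binom{2k}{k}(E_+E_-)^{k-1}x^{2k}$. It contributes
\[
3h\sum_{k=1}^{\lfloor h/2\rfloor-1}\frac{h-1-2k}{k+1}\binom{2k}{k}\big[\eps_1E_+^{k-1}E_-^{k+1}(E_++E_-)^{g-2-2k}\big]_I .
\]
Dividing by $n_\mu$ gives the result.
\end{proof}

For $h=g-1$ the sum in Corollary \ref{even} is a convolution, equal to $2i\binom{2i-2}{i-1}-2^{2i-1}$. Therefore
\[
v_{g-1}/n_\mu=(8i^2-2)\binom{2i-1}{i}-6(2i-1)2^{2i-2}.
\]
Also $H=1+\sum_{k\geq1}(E_+^k+E_-^k)+\eps_1\sum_{k\geq0}\big(k+1+(k+2)E_-\big)E_+^k$, which gives
\begin{align*}
v_0/n_\mu&=4(2i-1)\sum_{k\geq1}k\binom{2i-2}{i-2-k}+2\sum_{k\geq1}k(k+1)\binom{2i-1}{i-1-k}\\
&=2i^2\binom{2i-1}{i}-(3i-1)2^{2i-2}.
\end{align*}
These are exactly the differences $b_1-b_{1:g-1}$ and $b_0''-b_0'$ of \cite[Theorem 1.1]{Bud21}, which were obtained there by counting admissible covers. In genus $6$, for example, the complete class is
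\begin{align*}
[\Db(4,2,-2,-2,-2)]={}&272\lambda-36\delta_0'-88\delta_0''-52\delta_0^{\mathrm{ram}}-80\delta_{1:5}-128\delta_{2:4}-144\delta_{3:3}\\
&-300\delta_1-328\delta_2-312\delta_3-264\delta_4-160\delta_5 .
\end{align*}

\begin{corollary}\label{odd}
For $g=2i+1\geq3$, the closure in $\Rb_g$ of the reduced divisor $\{[C,\eta]\mid\eta\in C_i-C_i\}$ has class
\begin{align*}
\frac{1}{2(2i-1)}\binom{2i}{i}\Big(&(3i+1)\lambda-\frac i2\delta_0'-i^2\delta_0''-\frac{2i+1}{4}\delta_0^{\mathrm{ram}}\\
&-\sum_{j=1}^{g-1}\frac{(g-j)(j+2g-4)}{2}\delta_j-\sum_{j=1}^{i}\frac{j(g-j)}{2}\delta_{j:g-j}\Big).
\end{align*}
\end{corollary}

\begin{proof}
Here $P=1$, $\Sigma=2i$ and $n_\mu=2(i!)^2$. As $\Phi_2(y)/y=1/x$ and $Q=E$, formula \eqref{residue} gives $v_h=h\,(g-1)!$. Also $\Phi_2=1+E_+E_-$ and $H=1+\sum_{k\geq1}(E_+^k+E_-^k)$. Hence $v_0=(i!)^2\sum_{k\geq 1}k\binom{2i}{i-k}=(i!)^2\,\frac i2\binom{2i}{i}$. Now apply Theorem \ref{main}.
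\end{proof}

Twice this class has the four coefficients given at the end of \cite{Bud21}. The factor $2$ appears because $\eta\cong\eta^{-1}$ has two presentations as a difference. For every $\ell$, the class in \cite{CEFS13} associated with this partition is the restriction of $\eta^*[\Vb]/(i!)^2$ to irreducible curves. By Proposition \ref{orders}, this pullback contains $\Delta_0''$ with multiplicity $\frac i2\binom{2i}{i}$. For $\ell=2$ this excess was observed in \cite{Bud21}.

\end{document}
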